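# Localized, extended, and critical states in the intermediate phase of coupled incommensurate chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the composition of the single-particle intermediate phase of a clean chain coupled by a rung hopping $t_\perp$ to an Aubry-André chain of potential strength $V_2$. We prove three results for the infinite system. First, for every $t_\perp\neq0$ and all but countably many phases of the potential, the clean band $|E|\le 2t$ contains no localized state. At any fixed $t_\perp$, full localization is therefore impossible above an explicit value of $V_2$. Second, for every $V_2>2t$ and a Diophantine incommensurate ratio, we find the limits as $t_\perp\to0$ of the localized, extended, and critical (singular continuous) parts of the density of states. All three are nonzero: states at energies shared by the two uncoupled spectra become critical, and the others keep their character. Third, as $V_2\to\infty$ at any fixed $t_\perp\ne0$, half of the states are localized, half are critical, and the extended fraction vanishes.

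## I. Introduction

A basic question about isolated quantum systems is what happens when a localized system is coupled to a delocalized one of the same size. The question is nontrivial even without interactions. Incommensurate lattices are a natural setting for it, because in one dimension they support both kinds of states [1].

Li and Das Sarma [2] studied a clean chain coupled rung by rung to an Aubry-André (AA) chain. From participation ratios of finite systems they found a wide single-particle intermediate phase (SPIP), which they described as a coexistence of localized and extended states. They also found a fully localized phase when both the rung hopping and the potential are strong.

Two later works are closest to ours. Lin, Chen, Guo, and Gong [3] found numerically that the states of this ladder are multifractal where the two uncoupled spectra overlap, and explained this heuristically by an effective unbounded potential. Han and Schlag [4] proved that localized states and absolutely continuous spectrum coexist for two weakly coupled AA chains, when one potential is sufficiently large and the other sufficiently small. Critical phases have also been obtained in exactly solvable chains [5,6], and a coexistence of all three kinds of states has been reported experimentally [7]. To our knowledge, the fractions of the three kinds have not been determined for the ladder in any regime.

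In this work we determine them in two regimes. The first is weak coupling, for every potential that localizes the AA chain (Theorem 2). This proves the overlap rule proposed in Ref. [3], in the weak-coupling limit and at the level of spectral types. The second is a strong potential, for every rung hopping (Theorem 3). We also obtain restrictions on localization that hold throughout the phase diagram (Theorem 1).

The main difficulty is that the dual transfer matrix has poles on the real axis, so the rung hopping is never a small perturbation there. We do perturbation theory on a line above the poles, where a reflection symmetry keeps the energies real. Avila's global theory [8,9] carries the result back to the real axis. A continuity estimate then shows that the resonant energies left out contain few states.

The paper is organized as follows. Section II introduces the model and its dual. Section III treats arbitrary couplings, Section IV weak coupling, and Section V strong potentials. Section VI discusses the phase diagram, and Section VII concludes. Two technical lemmas are proved in the Appendices.

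## II. The coupled chain model

### A. Three kinds of states

We take the intrachain hopping $t$ as the energy unit and write $V_2=2\lambda>0$, $t_\perp=g\ge0$, and $\omega=2\pi\alpha$ with $\alpha$ irrational. The Hamiltonian $H_\theta$ is defined by

$$
\begin{aligned}
Eu_n&=u_{n+1}+u_{n-1}+gv_n,\\
Ev_n&=v_{n+1}+v_{n-1}+2\lambda\cos(\theta+n\omega)v_n+gu_n .
\end{aligned}\tag{1}
$$

We call $\alpha$ *Diophantine* if $\operatorname{dist}(n\alpha,\mathbb Z)\ge c/n^2$ for all $n\ge1$. This includes the golden ratio and almost every $\alpha$. The letters $c,C$ denote positive constants.

Let $\mu_\theta$ be the sum of the spectral measures of the two sites with $n=0$. Its average over $\theta$ is the density of states $N_g$, a measure of total mass 2 whose support is the spectrum. Averaging the pure point, absolutely continuous, and singular continuous parts of $\mu_\theta$ separately gives

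$$N_g=N_g^{\rm pp}+N_g^{\rm ac}+N_g^{\rm sc}.$$

These measures count the *localized*, *extended*, and *critical* states per rung. At $g=0$ we have $N_0=N_{\rm cl}+N_{\rm AA}$. The clean part is supported on $[-2,2]$ and the AA part on the AA spectrum $\Sigma$. For an eigenvector $\psi=(u,v)$ the inverse localization length is

$$\gamma(\psi)=-\limsup_{|n|\to\infty}|n|^{-1}\ln(|u_n|+|v_n|).$$

### B. The dual chain

Put $x(k)=E-2\cos k$ and $x_m=x(k+m\omega)$. The Bloch wave

$$(u_n,v_n)=e^{ikn}\sum_m(a_m,b_m)\,e^{im(\theta+n\omega)}\tag{2}$$

solves Eq. (1) if

$$x_ma_m=gb_m,\qquad x_mb_m=\lambda(b_{m+1}+b_{m-1})+ga_m .$$

This defines the Aubry dual $\hat H_k$, which has the same density of states. Eliminating $a_m$ gives the transfer matrix

$$A(k)=\begin{pmatrix}F(k)/\lambda&-1\\1&0\end{pmatrix},\qquad F=x-\frac{g^2}{x}.\tag{3}$$

The matrix $B=xA$ is entire in $E$ and $k$. We write $A_n(k)=A(k+(n-1)\omega)\cdots A(k)$, and $\langle\cdot\rangle$ for the average over one period of a horizontal line in the $k$ plane. On the real line, define

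$$\hat\gamma(E)=\lim_n n^{-1}\langle\ln\|A_n\|\rangle\ge0,\qquad \kappa(E)=\langle\ln|x|\rangle .$$

For real $E$, $\kappa=0$ on $[-2,2]$ and $\kappa=\operatorname{arccosh}(|E|/2)$ elsewhere. The Lyapunov exponent of $B$ is $\hat\gamma+\kappa$, and it obeys the Thouless formula

$$\hat\gamma(E)+\kappa(E)+\ln\lambda=\Gamma(E):=\int\ln|E-E'|\,dN_g(E').\tag{4}$$

Indeed, the determinant of $E-\hat H_k$ on $n$ rungs is $\lambda^n(B_n)_{11}$, and for nonreal $E$ this entry is comparable to $\|B_n\|$. The formula extends to real $E$ because both sides are subharmonic [10]. In particular, $N_g$ has no atoms.

We will often use the equation

$$\lambda\left[e^{i\rho}\varphi(k+\omega)+e^{-i\rho}\varphi(k-\omega)\right]=F(k)\varphi(k).\tag{5}$$

If $\varphi$ solves it and $\chi$ solves it with $-\rho$, then

$$A(k)\Phi(k)=\Phi(k+\omega)\begin{pmatrix}e^{i\rho}&0\\0&e^{-i\rho}\end{pmatrix},\quad
\Phi(k)=\begin{pmatrix}\varphi(k)&\chi(k)\\e^{-i\rho}\varphi(k-\omega)&e^{i\rho}\chi(k-\omega)\end{pmatrix}.\tag{6}$$

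Conversely, the top row of any such conjugacy gives two solutions. The Wronskian $W=\det\Phi$ is invariant under $k\to k+\omega$, and hence constant.

Suppose $\varphi$ solves Eq. (5) with data $(F,\rho)$ and $\chi'$ solves it with $(F',-\rho')$, where $F$ and $F'$ are arbitrary functions. Multiplying each equation by the other solution and averaging gives

$$\langle\chi'(F-F')\varphi\rangle=\lambda\sum_\pm\left(e^{\pm i\rho}-e^{\pm i\rho'}\right)\langle\chi'\,\varphi(\cdot\pm\omega)\rangle.\tag{7}$$

### C. Known properties of the AA chain

For $\lambda>1$ and Diophantine $\alpha$ we use four facts.

**(F1)** For almost every $\theta$, the AA chain has an orthonormal basis of real eigenvectors, each decaying at the rate $\ln\lambda$ [11].

**(F2)** $\Sigma$ is a Cantor set [12].

**(F3)** A subset of $\Sigma$ of zero $N_{\rm AA}$ measure has zero Lebesgue measure. Indeed, the dual Lyapunov exponent vanishes on $\Sigma$ [13], so the Deift-Simon inequality [14] gives $dN_{\rm AA}/dE>0$ almost everywhere on $\Sigma$.

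**(F4)** For real $E\notin\Sigma$, the AA transfer matrix is analytically conjugate in $\mathrm{SL}(2,\mathbb C)$ to a constant $\operatorname{diag}(\Lambda,\Lambda^{-1})$ with $|\Lambda|>1$. It is uniformly hyperbolic [15], so its analytic invariant directions diagonalize it. The Diophantine condition then makes the diagonal entries cohomologous to constants.

## III. Absence of localized states in the clean band

Let $f=N_g([-2,2])/2$ be the fraction of states in the clean band, and put $x_\alpha=2+2|\cos\pi\alpha|$.

**Theorem 1.** *Let $\alpha$ be irrational, $\lambda,g>0$, and $2\theta\notin\omega\mathbb Z+2\pi\mathbb Z$.*

*(a) $H_\theta$ has no eigenvalue in $[-2,2]$. Every eigenvector with $|E|>2$ satisfies $\gamma(\psi)\le\operatorname{arccosh}(|E|/2)$.*

*(b) The set $\mathcal Z=\{E\in[-2,2]:\hat\gamma(E)=0\}$ has zero Lebesgue measure. Hence $\mu_\theta$ is purely singular continuous on $\mathcal Z$.*

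*(c) We have $f>0$ if $g^2<x_\alpha(x_\alpha+\lambda)$, and $f=0$ if $g^2\ge16+8\lambda$. Moreover,*

$$f\ge\tfrac12\left[1-(g^2/\lambda)^{1/3}\right].\tag{8}$$

The first step in (a) is a duality argument of Avila, Jitomirskaya, and Marx [16]. Part (b) adapts Kotani's method and is analogous to the Simon-Spencer theorem on unbounded potentials [17].

*Proof of (a).* Let $(u,v)$ be a real eigenvector. Then $v\ne0$. Put

$$\tilde u(k)=\sum_n u_ne^{ink},\qquad\varphi(k)=\sum_n v_ne^{ink},\qquad\chi(k)=\varphi(-k).$$

Equation (1) gives $x\tilde u=g\varphi$, and Eqs. (5) and (6) hold almost everywhere with $\rho=\theta$.

The two columns of $\Phi$ are complex conjugates, and by ergodicity they are nonzero almost everywhere. If $W=0$, the second is $s(k)$ times the first, with $|s|=1$. Equation (6) then gives $s(k+\omega)=e^{2i\theta}s(k)$, which forces $2\theta\in\omega\mathbb Z+2\pi\mathbb Z$. Thus $W\neq0$. This step also applies to eigenvectors of the isolated AA chain.

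Dividing the Wronskian by $x$ gives

$$\frac{gW}{x(k)}=e^{i\theta}\tilde u(k)\chi(k-\omega)-e^{-i\theta}\tilde u(-k)\varphi(k-\omega).$$

The right side is integrable, since all its factors are in $L^2$. For $|E|\le2$ the left side is not. If $|E|>2$ and $\gamma(\psi)>\kappa(E)$, the right side is holomorphic in a strip containing the zeros of $x$, which lie at $|\operatorname{Im}k|=\kappa(E)$. This is again impossible.

*Proof of (b).* At the energy $E+i\eta$ with $\eta>0$, put

$$p=\operatorname{Im}F/\lambda=(\eta/\lambda)(1+g^2/|x|^2).$$

The continued fraction $m(k)=F(k)/\lambda-1/m(k-\omega)$ converges, and $s=\operatorname{Im}m-p$ is positive. The vector $(m(k-\omega),1)$ spans the expanding direction of $A$, so $\hat\gamma=\langle\ln|m|\rangle$. From $s(k+\omega)=\operatorname{Im}m(k)/|m(k)|^2$ we get

$$2\hat\gamma=\langle\ln(1+p/s)\rangle,\qquad s(k)s(k+\omega)\le1 .$$

Apply $(1+a)(1+b)\ge(1+\sqrt{ab})^2$ to the values of $p/s$ at $k$ and $k+\omega$. This yields

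$$2\hat\gamma(E+i\eta)\ge\left\langle\ln\left(1+\sqrt{p(k)p(k+\omega)}\right)\right\rangle\ge\left\langle\ln\left(1+\frac{\eta g}{\lambda|x|}\right)\right\rangle .$$

By Fatou's lemma, $\hat\gamma(E+i\eta)/\eta\to\infty$ as $\eta\to0$, for every $E\in[-2,2]$.

On the other hand, Eq. (4) shows that $\partial_\eta\hat\gamma$ is $\pi$ times the Poisson integral of $N_g-N_{\rm cl}$. This stays bounded as $\eta\to0$ for almost every $E$. Hence $\hat\gamma(E+i\eta)=O(\eta)$ for almost every $E\in\mathcal Z$, so $\mathcal Z$ is a null set.

*Proof of (c).* Set $E=2$ and take a generic $k$, so that $0<x_m\le4$. On $n$ rungs, the number of eigenvalues of $\hat H_k$ below 2 is $n$ plus the number of positive eigenvalues of the Schur complement

$$Q=\operatorname{diag}(x_m-g^2/x_m)-\lambda\Delta,$$

where $\Delta$ is the nearest-neighbor hopping matrix. The map $(u_n,v_n)\to(-1)^n(u_n,-v_n)$ takes $H_\theta$ to $-H_{\theta+\pi}$, so $N_g$ is even. Therefore $f$ equals the density of positive eigenvalues of $Q$.

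Since $Q\le4-g^2/4+2\lambda$, we have $f=0$ for $g^2\ge16+8\lambda$.

Next reduce $\omega$ to $(-\pi,\pi)$. On two adjacent sites with momenta $\pi\mp\omega/2$, the vector $(1,-1)/\sqrt2$ has expectation $x_\alpha-g^2/x_\alpha+\lambda$. If this is positive, equidistribution gives a positive density of mutually nonadjacent pairs with positive expectation. Hence $f>0$.

Finally, let $y=(g^2/\lambda)^{1/3}\le1$. We have $-\Delta>y$ on a subspace of relative dimension $\frac12-\frac1\pi\arcsin\frac y2$. The sites with $g^2/x_m>\lambda y$ have density $\frac2\pi\arcsin\frac y2$. The form $Q$ is positive on those vectors of the subspace that vanish at these sites. Thus $f\ge\frac12-\frac3\pi\arcsin\frac y2\ge\frac12(1-y)$. ∎

## IV. The intermediate phase at weak coupling

**Theorem 2.** *Let $\alpha$ be Diophantine and $\lambda>1$. As $g\to0^+$, in the sense of weak convergence of measures,*

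$$
\begin{aligned}
N_g^{\rm pp}&\to N_{\rm AA}\big|_{\mathbb R\setminus[-2,2]},\\
N_g^{\rm ac}&\to N_{\rm cl}\big|_{\mathbb R\setminus\Sigma},\\
N_g^{\rm sc}&\to (N_{\rm cl}+N_{\rm AA})\big|_{\Sigma\cap[-2,2]} .
\end{aligned}\tag{9}
$$

*Moreover, for almost every $\theta$, each AA eigenvector with $2<|E|<\lambda+\lambda^{-1}$ is the limit of eigenvectors $\psi_g$ of $H_\theta$ with*

$$\gamma(\psi_g)\to\operatorname{arccosh}(|E|/2).\tag{10}$$

| Energy | $t_\perp=0$ | $t_\perp\to0^+$ |
|---|---|---|
| in $\Sigma$, outside the clean band | localized | localized |
| in the clean band, outside $\Sigma$ | extended | extended |
| in both | localized and extended | critical |

*Table I. The states of the ladder for $V_2>2t$, up to a vanishing fraction.*

All three limits in Eq. (9) are nonzero. To see this, apply the AA Hamiltonian to the site vector at $n=0$. The result has norm $\sqrt2$ for $\theta=\pi/2$ and norm $\sqrt{2+4\lambda^2}>2$ for $\theta=0$. So $\Sigma$ meets both $(-2,2)$ and the complement of $[-2,2]$. By (F2), it also has infinitely many gaps in $(-2,2)$. It follows that all three spectral types coexist for every sufficiently small $g>0$. It also follows that the number of alternations between critical and extended spectrum exceeds any given bound once $g$ is small enough.

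### A. Three lemmas

The first lemma detects critical states from a line that avoids the poles.

**Lemma 1.** *Let $g>0$ and $E\in[-2,2]\cap\operatorname{supp}N_g$. Suppose Eq. (6) holds on a horizontal strip in the upper half plane, with $\rho$ real and $\Phi$ periodic, holomorphic, and invertible. Then $E\in\mathcal Z$.*

*Proof.* Let $\ell(y)$ be the Lyapunov exponent of $B(\cdot+iy)$. It is convex and even, and $\ell(0)=\hat\gamma(E)$. For $y>0$ we have $\langle\ln|x|\rangle=y$, so $\ell(y)-y$ is the exponent of the analytic $\mathrm{SL}(2,\mathbb C)$ cocycle $A(\cdot+iy)$. By Avila's quantization theorem [8], $\ell$ has integer slopes.

On the given strip $\ell(y)=y$. Between the real axis and the strip, the slope is therefore 0 or 1. If it is always 1, then $\hat\gamma(E)=0$.

Otherwise $\ell$ is a positive constant near $y=0$, and the two exponents $\pm\ell(0)$ of $B$ are distinct. By Ref. [9], an analytic $2\times2$ cocycle, singular or not, is dominated if its exponents are distinct and $\ell$ is affine near zero. Domination is an open condition, and under it the top exponent is harmonic in a holomorphic parameter. Equation (4) then shows that $N_g$ vanishes near $E$, a contradiction. ∎

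The second lemma improves slightly on log-Hölder continuity, and it remains valid where $\hat\gamma=0$. It is proved in Appendix A.

**Lemma 2.** *For Diophantine $\alpha$ there are $\beta\in(0,1)$ and $C$ such that*

$$N_g(I)\le C\,\Omega(|I|)$$

*for all $\lambda\ge1$, all $g^2\le24\lambda$, and all intervals $I\subset[-2,2]$. Here $\Omega(s)=(\ln\frac1s)^{-1-\beta}$ for $s\le e^{-3}$, and $\Omega$ is constant for $s\ge e^{-3}$.*

Fix $\sigma<1$ with $\sigma(1+\beta)>1$. For $0<\delta<1$ define the closed nonresonant set

$$G_\delta=\{\rho\in\mathbb R:\ |e^{i(2\rho+n\omega)}-1|\ge\delta e^{-|n|^\sigma}\text{ for all }n\in\mathbb Z\}.$$

The union of these sets has full measure. In a bounded window, each $n$ excludes boundedly many intervals of length at most $Ce^{-|n|^\sigma}$. Since $\Omega$ is concave, it is subadditive. The gaps $J_i$ of $G_\delta$ in the window therefore satisfy

$$\sum_i\Omega(C|J_i|)\le C'\sum_n(1+|n|)^{-\sigma(1+\beta)}<\infty.\tag{11}$$

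The third lemma is a Kolmogorov-Arnold-Moser (KAM) theorem of Dinaburg-Sinai type [18] for complex matrices. It is proved in Appendix B. Let $d=1$ or $2$, and put

$$D(\rho,\Lambda)=\operatorname{diag}(e^{i\rho},e^{-i\rho},\Lambda,\Lambda^{-1}),$$

with the last two entries omitted if $d=1$. The group $\mathrm{Sp}(2d,\mathbb C)$ is defined by the direct sum of $d$ area forms. Fix a closed disc centered at $z_*$, a closed horizontal strip $S$, and a closed strip $S'$ in the interior of $S$. A *family* is a holomorphic map $M(z,k)$ from the disc times $S$ to $\mathrm{Sp}(2d,\mathbb C)$ that is $2\pi$-periodic in $k$.

**Lemma 3.** *Let $\alpha$ be Diophantine. Consider the equation*

$$M(z,k)\Phi(k)=\Phi(k+\omega)D(\rho,\Lambda),\tag{12}$$

*with $\Phi$ periodic, holomorphic, and symplectic. Suppose it holds on $S$ for $(M_*,z_*,\Phi_*,\rho_*,\Lambda_*)$, where $\rho_*$ is real, $|\Lambda_*|>1$, and*

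$$\left\langle(\Phi_*^{-1}M_*^{-1}\partial_zM_*\,\Phi_*)_{11}\right\rangle\ne0\quad\text{at }z=z_*.\tag{13}$$

*Fix $\delta$. If $M$ is a family, $\rho\in G_\delta$, and $\varepsilon=\sup\|M-M_*\|+|\rho-\rho_*|$ is small enough, then Eq. (12) has a solution $(z,\Lambda,\Phi)$ on $S'$. This solution lies within $C\varepsilon$ of $(z_*,\Lambda_*,\Phi_*)$ and is continuous in $\rho$.*

We use two starting points, both given by Eq. (6) with $\Phi_*=\Phi/\sqrt W$.

- *An AA eigenvector.* Take $M_*=A$ at $g=0$, with $z=E$ and $\rho_*=\theta\in G_\delta$. Let $\varphi_*(k)=\chi_*(-k)=\sum_n v_ne^{ink}$, where $v$ is a real normalized eigenvector. We showed above that $W\neq0$. The average in Eq. (13) is $\langle\varphi_*\chi_*\rangle/(\lambda W)=1/(\lambda W)$.
- *A plane wave.* Take $M_*=\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$, $z_*=2\cos\rho_*$, and $\varphi_*=\chi_*=1$, with $\rho_*\in G_\delta$. The average is $1/(2i\sin\rho_*)$.

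To prove Eq. (9), take any sequence $g\to0^+$ along which the three measures converge. Call the limits $\nu^{\rm pp},\nu^{\rm ac},\nu^{\rm sc}$. Their sum is $N_0$. It suffices to show that they equal $N_0$ on $\mathbb R\setminus[-2,2]$, on $\mathbb R\setminus\Sigma$, and on $\Sigma\cap[-2,2]$, respectively.

### B. Localized states

Fix $\theta\in\bigcup_\delta G_\delta$ satisfying (F1), and an AA eigenvector $v$ with energy $|E_*|>2$. For $y<\min(\kappa(E_*),\ln\lambda)$, the function $x$ has no zero on the strip $|\operatorname{Im}k|\le y$ when $E$ is near $E_*$. The coupling changes $A$ by $O(g^2)$ there.

Lemma 3 with $\rho=\theta$ gives a solution $\varphi$ of Eq. (5) on any slightly narrower strip. The Fourier coefficients of $(g\varphi/x,\varphi)$ form an eigenvector $\psi_g$ of $H_\theta$, and $\psi_g\to(0,v)$. Its decay rate is at least the half-width of that strip. For $|E_*|<\lambda+\lambda^{-1}$ we have $\kappa(E_*)<\ln\lambda$, so we may let this half-width increase slowly to $\kappa(E_*)$ as $g\to0$. Together with Theorem 1(a), this proves Eq. (10).

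The vectors $(0,v)$ span the spectral subspace of the uncoupled ladder for $|E|>2$. On this subspace the projection onto the pure point subspace of $H_\theta$ therefore tends strongly to the identity. If $q$ is continuous and supported in $|E|>2$, then $q(H_\theta)$ converges in norm as $g\to0$, and the limit has its range in this subspace. Hence $\int q\,d\mu_\theta^{\rm pp}$ tends to the uncoupled value of $\int q\,d\mu_\theta$. Averaging over $\theta$ gives $\nu^{\rm pp}=N_0$ outside $[-2,2]$.

### C. Extended states

Let $\rho_*\in G_\delta$ with $2\cos\rho_*\notin\Sigma$. The transfer matrix of Eq. (1), acting on $(u_n,u_{n-1},v_n,v_{n-1})$, is a family with $d=2$ in the variables $(E,\theta)$. At $g=0$ it is block diagonal. We start from the plane wave in the first block and from (F4) in the second.

Take $r$ small, $g\le r$, and $\rho\in G=G_\delta\cap[\rho_*-r,\rho_*+r]$. Lemma 3 gives a Bloch wave $\psi^\rho$ of the form (2), with $k=\rho$ and some energy $E_g(\rho)$. Normalize its coefficients $w=(a_m,b_m)_m$ by $a_0=1$. They obey $|w_m|\le Ce^{-c|m|}$ and lie within $O(r)$ of those of the plane wave.

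Since $w$ is an eigenvector of $\hat H_\rho$, the energy is real. For two momenta we have

$$[E_g(\rho)-E_g(\rho')]\,(w',w)=(w',(\hat H_\rho-\hat H_{\rho'})w).$$

The difference quotients of $E_g$ are therefore $-2\sin\rho_*+O(r)$, so $E_g$ is bi-Lipschitz on $G$.

Now let $g\to0$ at fixed $\rho$. Any limit point of $w$ is an eigenvector of the uncoupled dual with $a_0=1$, so its energy is $2\cos\rho\notin\Sigma$. Its $b$ components therefore vanish. So do the $a_m$ with $m\ne0$, because $\cos(\rho+m\omega)\neq\cos\rho$. Thus $w$ converges to the plane wave.

Define $U_g\xi=\int_G\xi(\rho)\psi^\rho\,d\rho$ for $\xi\in L^2(G)$. Applying Parseval's identity for each $m$ shows that $U_g$ is bounded. Dominated convergence gives $U_g\xi\to U_0\xi$, a free wave packet on the clean chain. The operator $U_g$ intertwines $H_\theta$ with multiplication by the bi-Lipschitz function $E_g$. Its range therefore lies in the absolutely continuous subspace.

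Countably many of the sets $G$ cover almost every $\rho$ with $2\cos\rho\notin\Sigma$. The packets $U_0\xi$ thus span the uncoupled spectral subspace for $\mathbb R\setminus\Sigma$. The last paragraph of Sec. IV B now applies and gives $\nu^{\rm ac}=N_0$ outside $\Sigma$.

### D. Critical states

Start from an AA eigenvector $v_*$ as in (F1), with $\theta_*\in G_\delta$ and $|E_*|<2$. Choose the strip $S$ inside $0<\operatorname{Im}k<\frac12\ln\lambda$. It contains no pole of $A$ for $E$ near $E_*$, so the coupling is again an $O(g^2)$ perturbation.

Take $r$ small, $0\le g\le r$, and $\rho\in G=G_\delta\cap[\theta_*-r,\theta_*+r]$. Lemma 3 gives an energy $E_g(\rho)$ and solutions $\varphi,\chi$ within $O(r)$ of $\varphi_*,\chi_*$. For two energies at the same $g$,

$$F-F'=(E-E')\left(1+\frac{g^2}{xx'}\right).$$

Since $\langle\chi_*\varphi_*\rangle=1$, Eq. (7) has four consequences.

1. *The energy is real.* The function $\overline{\varphi(-\bar k)}$ solves Eq. (5) on the same strip, with the same $\rho$ and the conjugate energy. It is close to $\varphi_*$ because $v_*$ is real. Pairing it with $\chi$ gives $(\bar E_g-E_g)(1+O(r))=0$.

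2. *It is strictly monotone and Lipschitz in $\rho$, uniformly in $g$.* Equation (7) gives $E_g(\rho)-E_g(\rho')=(i\lambda W+O(r))(\rho-\rho')$, where $W\neq0$ is the Wronskian of $v_*$.

3. *It converges as $g\to0$.* Comparing $g$ with $0$ at the same $\rho$ gives $E_g(\rho)=E_0(\rho)+O(g^2)$.

4. *It captures nearby AA eigenvalues.* Let $v$ be an AA eigenvector at a phase $\theta\in G$, close to $v_*$ in the norm $\sum_n|v_n|\lambda^{|n|/2}$. Pairing $\sum_n v_ne^{-ink}$ with $\varphi$ shows that its energy is $E_0(\theta)$.

Let $P_g=E_g(G)$, a compact subset of $(-2,2)$. For $g>0$, Lemma 1 and Theorem 1(b) give

$$N_g^{\rm sc}(P_g)=N_g(P_g).$$

Write $N_g(P_g)$ as the mass of the convex hull of $P_g$ minus the masses of its gaps. By (2), these gaps correspond to the gaps $J_i$ of $G$ and have lengths at most $C|J_i|$. By (3), all endpoints converge. Since $N_g\to N_0$ and $N_0$ has no atoms, each term converges. Lemma 2 and Eq. (11) provide a summable bound independent of $g$. Hence

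$$N_g^{\rm sc}(P_g)\to N_0(P_0).$$

Every closed neighborhood of $P_0$ contains $P_g$ for small $g$, so $\nu^{\rm sc}(P_0)\ge N_0(P_0)$. As $\nu^{\rm sc}\le N_0$, the two measures agree on $P_0$.

It remains to cover the overlap. For each $\delta=1/j$, the starting pairs $(\theta_*,v_*)$ form a subset of a separable metric space, with the norm in (4). By (4) and the Lindelöf property, countably many sets $P_0$ contain all their energies. Let $\mathcal P$ be the union of these sets over all $j$.

For almost every $\theta$, the set $\mathcal P$ contains every AA eigenvalue in $(-2,2)$. By (F1), $N_{\rm AA}([-2,2]\setminus\mathcal P)=0$. By (F3), $N_{\rm cl}$ also vanishes on $(\Sigma\cap[-2,2])\setminus\mathcal P$. Thus $\nu^{\rm sc}=N_0$ on $\Sigma\cap[-2,2]$, which completes the proof of Theorem 2. ∎

## V. The intermediate phase at strong potential

The critical states are not confined to weak coupling.

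**Theorem 3.** *Let $\alpha$ be Diophantine. There are $C,c>0$ such that, for all large $\lambda$ and all $g>0$,*

$$N_g^{\rm sc}([-2,2])\ge N_g([-2,2])-C\lambda^{-c}\ge1-(g^2/\lambda)^{1/3}-C\lambda^{-c}.\tag{14}$$

*If $\lambda\to\infty$ with $g>0$ and $g^2/\lambda\to0$, the fractions of localized, critical, and extended states tend to $\frac12$, $\frac12$, and $0$.*

*Proof.* By Theorem 1(c) we may assume $g^2\le24\lambda$. Fix $E\in[-2,2]$ and work on the strip $|\operatorname{Im}k-\frac34\ln\lambda|\le1$. There $|x|\asymp\lambda^{3/4}$, so

$$F/\lambda=O(\lambda^{-1/4}),\qquad g^2/x^2=O(\lambda^{-1/2}).$$

Let $M(z,k)$ be the matrix (3) with $F$ replaced by $F+\lambda z$. We start from the plane wave with $\rho_*=\pi/2$ and $z_*=0$. Since $M_*$ does not depend on $k$, the constants of Lemma 3 do not depend on the position of the strip.

The Diophantine condition gives $|1+e^{in\omega}|\ge c/(1+n^2)$. Choose $\delta$ so that $\delta e^{-|n|^\sigma}$ is at most half of this bound for all $n$. Then $\pi/2\in G_\delta$. Put $r=\lambda^{-1/5}$ and $G=G_\delta\cap[\frac\pi2-r,\frac\pi2+r]$. Only resonances with $|n|\ge c\lambda^{1/10}$ meet this window, and their total length is $o(r)$.

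Lemma 3 gives $z(\rho,E)$ for $\rho\in G$, with $z(\pi/2,E)=O(\lambda^{-1/4})$. As in Sec. IV D, Eq. (7) shows that $z$ is real and that, uniformly as $\lambda\to\infty$,

$$
\begin{aligned}
z(\rho,E)-z(\rho',E)&=-(2+o(1))(\rho-\rho'),\\
z(\rho,E)-z(\rho,E')&=-(1+o(1))(E-E')/\lambda .
\end{aligned}
$$

Thus $z(\cdot,E)$ is decreasing and changes sign on $G$. If it vanishes at a point of $G$, Lemma 1 shows that $E$ lies in $\mathcal Z$ or outside the spectrum.

Otherwise the sign changes across a gap $J_i$ of $G$, and $0<z\le3|J_i|$ at the left end of that gap. For a given $i$, this confines $E$ to an interval of length at most $4\lambda|J_i|$. By Lemma 2, these intervals have total mass at most

$$C\sum_i\Omega(4\lambda|J_i|)\le C\sum_{|n|\ge c\lambda^{1/10}}\Omega\left(C\lambda e^{-|n|^\sigma}\right)\le C\lambda^{-c}.$$

Theorem 1(b) and Eq. (8) now give Eq. (14).

For the localized states, fix $\theta\in\bigcup_\delta G_\delta$ with $\cos\theta\ne0$. Apply Lemma 3 to $A$ on $|\operatorname{Im}k|\le1$ with $z=E/\lambda$, starting from the plane wave with $\rho_*=\theta$. Near $z_*=2\cos\theta$ the perturbation is $O(1/\lambda)$. As in Sec. IV B, we obtain an eigenvector of $H_\theta$ that tends to the site vector at $n=0$ of the AA chain. Fatou's lemma gives $\liminf N_g^{\rm pp}(\mathbb R)\ge1$. The total mass is 2, so Eq. (14) completes the proof. ∎

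## VI. Discussions

Theorem 1 limits the fully localized region of the phase diagram in Ref. [2]. In physical units, a positive fraction of the states is delocalized whenever

$$t_\perp^2<x_\alpha t\,(x_\alpha t+V_2/2).$$

For the golden ratio, $x_\alpha\approx2.725$. At $V_2=10t$ the condition reads $t_\perp\lesssim4.59t$, close to the value $t_\perp\approx4.5t$ at which Ref. [2] saw the extended states disappear in a finite system. At $t_\perp=5.92t$, the fully localized phase reported there cannot extend beyond $V_2\approx20.3t$. By Theorem 3, almost all states in the clean band are critical when $V_2$ is large.

The limit $t_\perp\to0$ is also singular for the states that stay localized. At $t_\perp=0$ they all decay at the rate $\ln(V_2/2t)$. In the energy range of Eq. (10), the limiting rate does not depend on $V_2$. Near the clean band edge this limiting rate behaves as

$$\gamma\simeq\left(\frac{|E|-2t}{t}\right)^{1/2}.$$

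The same exponent $1/2$ occurs at transitions between localized and critical states in exactly solvable chains [19].

Theorems 2 and 3 are asymptotic, and we have not estimated how small $t_\perp$ or how large $V_2$ must be. We have used "critical" to mean singular continuous, and we have not derived the multifractal exponents observed in Ref. [3].

## VII. Summary and Conclusion

We have determined what the SPIP of a clean chain coupled to an AA chain consists of, at weak coupling and at strong potential. At weak coupling it contains localized, extended, and critical states, with the weights given in Eq. (9). At strong potential it becomes an equal mixture of localized and critical states. For all nonzero couplings and all but countably many phases, the clean band is free of localized states, so the AA chain can localize the clean one only by expelling the whole spectrum from that band.

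## Appendix A: Continuity of the density of states

We prove Lemma 2 by the multiscale method of Refs. [13,20]. Related continuity estimates appear in Ref. [21]. We give a proof because we need uniformity in $\lambda$ and $g$.

The matrices

$$B=\begin{pmatrix}x^2/\lambda-g^2/\lambda&-x\\x&0\end{pmatrix},$$

with $1/\lambda\in[0,1]$, $g^2/\lambda\in[0,24]$, and $E\in[-2,2]$, form a compact set of real analytic cocycles with $\det B\not\equiv0$. The large deviation theorem of Duarte and Klein [22, Theorem 1.2] holds locally uniformly for such cocycles, with no assumption on the exponents. Apply it to $B$ and to $x$, and put $L_n=n^{-1}\langle\ln\|A_n\|\rangle$. There are $a,b\in(0,1)$ such that, uniformly for large $n$,

$$\operatorname{mes}\{k:\ |n^{-1}\ln\|A_n(k)\|-L_n|>n^{-a}\}\le e^{-n^b}.\tag{A1}$$

The functions $n^{-1}\ln\|A_n\|$ are uniformly bounded in $L^2$, because $\ln|x|$ is.

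We also use the avalanche principle [20]. Let $T_1,\dots,T_m\in\mathrm{SL}(2,\mathbb R)$ satisfy $\|T_j\|\ge\mu>m$ and $\|T_{j+1}\|\|T_j\|<\mu^{1/2}\|T_{j+1}T_j\|$, with $\mu$ large. Then

$$\Big|\ln\|T_m\cdots T_1\|+\sum_{j=2}^{m-1}\ln\|T_j\|-\sum_{j=1}^{m-1}\ln\|T_{j+1}T_j\|\Big|\le Cm/\mu .$$

Call a large $n$ *good* if $L_n\ge100n^{-a}$ and $L_{2n}\ge0.9L_n$. For good $n$, consider $m=n$ or $m=2n$ consecutive blocks of length $n$. By Eq. (A1), outside a set of measure $Cne^{-n^b}$ we may take $\ln\mu=0.99nL_n$, and

$$\ln\frac{\|T_{j+1}\|\|T_j\|}{\|T_{j+1}T_j\|}\le0.24\,nL_n<\tfrac12\ln\mu .$$

Average over $k$, using the $L^2$ bound on the exceptional set. With $R_n=2L_{2n}-L_n\ge80n^{-a}$, this gives

$$|L_{n^2}-R_n|+|L_{2n^2}-R_n|\le C/n.$$

Since $a<1$, the scale $n^2$ is again good, and $|R_{n^2}-R_n|\le2C/n$. Iterating gives $|\hat\gamma-R_n|\le C'/n$.

Let $d_n=L_n-\hat\gamma\ge0$. If $n$ is good, we have just shown that $d_{2n}\le d_n/2+C/n$. If it is not, then either $d_{2n}\le L_n<100n^{-a}$, or $L_{2n}<0.9L_n$ and hence $d_{2n}\le0.9d_n$. In every case

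$$d_{2n}\le0.9d_n+Cn^{-a}.$$

Thus $d_n\le Cn^{-2\beta}$ along powers of two, for some $\beta\in(0,1)$.

For $0<\eta<1$ we have $\|B_n(E+i\eta)-B_n(E)\|\le\eta C^n$, while $\|B_n(E)\|\ge\prod_{j<n}|x_j|$. By subadditivity and Eq. (4),

$$\Gamma(E+i\eta)-\Gamma(E)\le d_n+\frac1n\left\langle\ln\Big(1+\frac{\eta C^n}{\prod_j|x_j|}\Big)\right\rangle\le d_n+C\eta^{1/(4n)}\langle|x|^{-1/4}\rangle .$$

The last step uses $\ln(1+y)\le4n\,y^{1/(4n)}$ and Hölder's inequality. The remaining average is bounded uniformly in $E$. Choosing a power of two $n\asymp(\ln\frac1\eta)^{1/2}$ gives, for small $\eta$,

$$\frac12\int\ln\Big(1+\frac{\eta^2}{(E-E')^2}\Big)dN_g(E')=\Gamma(E+i\eta)-\Gamma(E)\le C\Big(\ln\frac1\eta\Big)^{-\beta}.$$

Take $E\in I$ and $\eta=|I|^{1/2}$. The left side is then at least $\frac12N_g(I)\ln(1/|I|)$. This proves Lemma 2 for short intervals, and enlarging $C$ covers the rest. ∎

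## Appendix B: Perturbation theory in a complex strip

We prove Lemma 3 by Newton's method, starting from $(z_*,\Lambda_*,\Phi_*)$ and the prescribed $\rho$. For an approximate solution, write

$$\Phi(k+\omega)^{-1}M(z,k)\Phi(k)=De^{Y(k)},\qquad Z=\Phi^{-1}M^{-1}\partial_zM\,\Phi .$$

Both $Y$ and $Z$ take values in the symplectic Lie algebra, and initially $\|Y\|\le C\varepsilon$. As long as the approximation stays near the starting point, $|\langle Z_{11}\rangle|$ and $|\Lambda|-1$ are bounded below.

Replace $(z,\Lambda,\Phi)$ by $(z+\zeta,\Lambda e^{l},\Phi e^{X})$. Put $P=\operatorname{diag}(0,0,1,-1)$, and omit $l$ and $P$ if $d=1$. The new error is

$$Y'=Y+\zeta Z-lP+X(k)-D^{-1}X(k+\omega)D+O\big((\|X\|+\|Y\|+|\zeta|+|l|)^2\big).$$

Choose

$$\zeta=-\langle Y_{11}\rangle/\langle Z_{11}\rangle,\qquad l=\langle Y_{33}+\zeta Z_{33}\rangle .$$

The diagonal of an element of the Lie algebra has the form $(y_1,-y_1,y_2,-y_2)$. All diagonal entries of $Y+\zeta Z-lP$ therefore have zero mean.

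We cancel the linear terms by solving for $X$ in Fourier series. The divisors $e^{in\omega}D_{jj}/D_{ii}-1$ are of three kinds:

- $e^{in\omega}-1$ with $n\neq0$, controlled by the Diophantine condition;
- $e^{i(n\omega\pm2\rho)}-1$, controlled by $\rho\in G_\delta$;
- those with $|D_{jj}/D_{ii}|\ne1$, which are bounded away from zero.

All have modulus at least $ce^{-|n|^\sigma}$. The solution $X$ lies in the Lie algebra, because conjugation by $D$ preserves both the algebra and its off-diagonal part. On a strip narrowed by $s$ on each side, we obtain

$$\|X\|+|\zeta|+|l|\le K(s)\|Y\|,\qquad\|Y'\|\le K(s)^2\|Y\|^2,\qquad K(s)=C\exp\big(Cs^{-\sigma/(1-\sigma)}\big).$$

At step $j\ge0$ take $s_j=s_0/(j+1)^2$, with $s_0$ so small that every strip contains $S'$. Since $\sum_j2^{-j}\ln K(s_j)<\infty$, induction gives

$$K(s_j)\|Y_j\|\le(C\varepsilon)^{2^j}.$$

For small $\varepsilon$ the corrections sum to $O(\varepsilon)$. The approximation therefore stays near the starting point and converges on $S'$ to a solution of Eq. (12). Each step is continuous in $\rho\in G_\delta$ and the convergence is uniform, so the limit is continuous in $\rho$. ∎
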